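\documentclass{elsart}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\Om{\Omega}
\def\om{\omega}
\def\sech{\mathop{\rm sech}\nolimits}

\begin{document}
\begin{frontmatter}

\title{Size, Shape and Confinement of the Resonant Mixing Regions within a Translating and Rotating Droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixing a chosen part of a droplet, and only that part, is useful when droplets serve as microreactors. We consider the Stokes flow inside a translating spherical droplet perturbed by a time-periodic rigid rotation of amplitude $\eps$, frequency $\om$ and orientation $\alpha$. Simulations by Chabreyrie et al.\ showed that resonances create chaotic mixing regions whose location and size depend on these parameters. Here we determine these regions rigorously for small $\eps$, for every order $n$ of resonance and every oblique axis. Each region is confined for all time between two material tori. Its width is asymptotic to $W_n(\om)\sqrt{\eps\cos\alpha}$, with $W_n$ given by complete elliptic integrals, and its limiting shape and volume are explicit. A single tracer can explore the whole region at any fixed relative resolution, and the topological entropy is at least $(1-o(1))\,\eps\sin\alpha\,\ln(1/\eps)/(4\pi)$. The width does not collapse as $\alpha\to0$, in contrast with the trend seen numerically.
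\end{abstract}
\end{frontmatter}

\section{Introduction}

Chaotic advection \cite{Aref} allows a laminar flow to stir a fluid by stretching and folding material lines. It is of particular value in microfluidics, where reactions are often carried out inside single droplets \cite{Song}. Steady Stokes flows in a spherical drop can already have chaotic streamlines \cite{BM,KS}, and a time-periodic forcing adds resonances as a further mechanism of transport \cite{VNM,VWG,WVW}.

Chabreyrie, Vainchtein, Chandre, Singh and Aubry \cite{C08,C09,C10} applied this mechanism to a translating droplet with an oscillating rotation. Their simulations show a chaotic mixing region around each resonant torus. The frequency sets its location and the amplitude sets its size. In \cite{C10} the size was also found to decrease when the rotation axis becomes either parallel or perpendicular to the translation. Estimating the size in terms of the parameters and of the order of the resonance was left open in \cite{C08}. We know of no later derivation, and of no proof that the regions are chaotic or stay localized. Localization is not automatic, since in related flows a resonance mixes a volume comparable to that of the whole system \cite{VWG}.

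This article settles these questions for small amplitudes. We reduce the flow near a resonance to a slowly modulated pendulum, and prove all the results for the full flow.

Several of the ideas have a long history. Pendulum approximations of resonance widths in volume-preserving systems are discussed in \cite{DM}. That the chaotic zone of a slowly modulated pendulum should be the zone swept by its separatrix goes back to \cite{Menyuk,EE,KW}. Orbits with prescribed adiabatic behavior have been constructed for slowly varying Hamiltonian systems \cite{FMT,Bolotin}. Our construction of such orbits uses a shooting argument in the spirit of Wa\.zewski's method and of topological horseshoes \cite{KY}. The confinement proof follows Arnold's approach to perpetual adiabatic invariance \cite{Arnold}, with reversibility \cite{Moser} and a nondegeneracy condition of R\"ussmann type \cite{Russmann}. The difficulty specific to the droplet is that its azimuthal frequency is the same on all tori at leading order. We obtain the first nonconstant correction from an exact identity.

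The flow and its reduction are described in Sec.~\ref{sec:system}. In Sec.~\ref{sec:results} we treat in turn the location of the mixing region, its size, and the motion inside it. Section~\ref{sec:design} discusses the choice of the rotation parameters.

\section{Dynamical system}\label{sec:system}

\subsection{Equations of motion}

As in \cite{C10}, a passive tracer in the droplet $r^2=x^2+y^2+z^2\le1$ obeys
\begin{align}
\dot x&=zx-a\,\om_z y,\nonumber\\
\dot y&=zy+a\,(\om_z x-\om_x z),\label{flow}\\
\dot z&=1-2x^2-2y^2-z^2+a\,\om_x y,\nonumber
\end{align}
where
\[
a(t)=\frac\eps2(1+\cos\om t),\qquad \om_x=\cos\alpha,\qquad \om_z=\sin\alpha .
\]
The flow preserves volume. It takes a simpler form in the variables
\[
q=\sqrt{1-r^2},\qquad p=-qz,\qquad \zeta=q(x+iy)=Re^{i\phi},
\]
where $\phi$ is the azimuthal angle. Differentiation gives the exact system
\begin{equation}
\dot q=p,\qquad \dot p=q-2q^3-a\om_xR\sin\phi,\qquad
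\dot\zeta=ia(\om_z\zeta+\om_xp).
\label{duffing}
\end{equation}
The streamfunction is
\[
\psi=\tfrac12(x^2+y^2)(1-r^2)=\tfrac12R^2=\tfrac12(q^2-q^4-p^2).
\]
The real part of the last equation in (\ref{duffing}) is the identity
\begin{equation}
\frac{d}{dt}(R\cos\phi)=-a\om_zR\sin\phi .
\label{identity}
\end{equation}

\subsection{Base flow}

For $\eps=0$, both $\psi$ and $\phi$ are conserved and $q$ is a Duffing oscillator. Its solutions are $q=A\,{\rm dn}(At\,|\,m)$, with $A=(2-m)^{-1/2}$ and $0<m<1$. Let $K$ and $E$ be the complete elliptic integrals of parameter $m$, and let $K'=K(1-m)$. The streamfunction and the frequency are
\begin{equation}
\psi=\frac{1-m}{2(2-m)^2},\qquad \Om=\frac{\pi}{K\sqrt{2-m}},
\label{Om}
\end{equation}
and therefore
\begin{equation}
\Om_\psi=\frac{d\Om}{d\psi}
=\Om\,\frac{(2-m)^2\,[(2-m)E-2(1-m)K]}{m^2(1-m)K}.
\label{shear}
\end{equation}
The bracket vanishes at $m=0$ and has derivative $\frac32(K-E)>0$. Thus $\Om_\psi>0$, and $\Om$ increases from $0$ to $\sqrt2$ as $\psi$ goes from $0$ to $1/8$.

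Let $\chi$ be the uniform phase on a streamline, with $\chi=0$ where $q$ is largest. The volume element is $d\psi\,d\chi\,d\phi/\Om$. The Fourier series of dn \cite[Eq.~22.11.3]{NIST} gives
\begin{equation}
p=-\Om^2\sum_{j\ge1}j\,\sech(j\pi K'/K)\,\sin j\chi .
\label{fourier}
\end{equation}

\subsection{Perturbed flow}

For $\eps>0$, Eq.~(\ref{duffing}) becomes
\begin{equation}
\begin{gathered}
\dot\psi=a\om_xRp\sin\phi,\qquad
\dot\phi=a\om_z+a\om_x\frac pR\cos\phi,\\
\dot\chi=\Om-a\om_xR\frac{\partial\chi}{\partial p}\sin\phi .
\end{gathered}
\label{aaa}
\end{equation}
Since $p$ is odd and $\partial\chi/\partial p$ is even in $\chi$, this system is reversible under
\begin{equation}
(t,\chi,\phi)\mapsto(-t,-\chi,\pi-\phi).
\label{rev}
\end{equation}

Unless stated otherwise, we fix $n\ge1$, $0<\om<n\sqrt2$ and $0<\alpha<\pi/2$, and let $\eps\to0$. The letters $c$ and $C$ denote positive constants independent of $\eps$.

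The resonant torus $\psi=\psi_n$ is defined by $n\Om(\psi_n)=\om$. With all quantities evaluated on this torus, define $W_n>0$ by
\begin{equation}
W_n^2=\frac{4\Om^2R}{\Om_\psi}\sech\frac{n\pi K'}{K}
=\frac{4\pi m^2(1-m)^{3/2}\,\sech(n\pi K'/K)}
{(2-m)^{7/2}\,[(2-m)E-2(1-m)K]} .
\label{W}
\end{equation}
We use the scaled variables
\begin{equation}
P=\frac{4(\psi-\psi_n)}{W_n\sqrt{\eps\cos\alpha}},\qquad
\theta=n\chi-\om t,\qquad \tau=\delta t,
\label{scaled}
\end{equation}
and the constants
\[
\delta=\frac{n\Om_\psi W_n}{4}\sqrt{\eps\cos\alpha},\qquad
\sigma=\frac{\eps\sin\alpha}{2\delta^2},\qquad
\lambda=\frac1{2n\psi_n\Om_\psi}.
\]
Both $\sigma$ and $\lambda$ are positive and independent of $\eps$. A prime on a dynamical variable denotes $d/d\tau$. Functions of $(\theta,t)$ are understood to be $2\pi$-periodic in $\chi=(\theta+\om t)/n$ and in $\om t$.

We need two standard facts about an analytic system with a small parameter $\delta$ and one fast phase of nonzero frequency \cite[Ch.~6]{AKN}. First, for each $N$, a change of variables polynomial in $\delta$ removes the phase up to $O(\delta^N)$. The change is unique if its coefficients have zero mean, and so it respects periodicity and reversibility. Second, the averaged equations give the slow variables with error $O(\delta)$ for times $O(1/\delta)$.

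\begin{lem}\label{lem:nf}
Fix $N$ and a bounded range of $P$. There is an analytic change of variables which replaces $P$ by $v=P+O(\delta)$, alters $\theta$ and $\phi$ by $O(\delta^2)$, and gives
\begin{equation}
\begin{gathered}
\theta'=v,\qquad
v'=-\sin\phi\sin\theta\,(1+\delta c_0v)+O(\delta^2),\\
\phi'=\delta(\sigma-\lambda\cos\phi\sin\theta)+O(\delta^2),
\end{gathered}
\label{nf}
\end{equation}
with a real constant $c_0$. The system is reversible, and independent of $t$ up to $O(\delta^N)$.
\end{lem}

\begin{pf}
In the time $t$, the vector field for $(P,\theta,\phi)$ is $\delta f_1+\delta^2f_2+\cdots$, where $f_1=(U(\theta,\phi,t),P,0)$. By Eq.~(\ref{fourier}), the mean of $ap$ over $t$ at fixed $\psi$ and $\theta$ is
\[
-\tfrac14\eps\,n\Om^2\sech(n\pi K'/K)\sin\theta .
\]
With the scaling (\ref{scaled}), the mean of $U$ is thus $-\sin\phi\sin\theta$.

The first averaging step adds to $P$ a term $\delta u(\theta,\phi,t)$ of zero mean. Since $U$ and $u$ do not depend on $P$, the second-order terms created by this step, namely $(-P\partial_\theta u,u,0)$, have zero mean. The second-order averaged field is therefore the mean of $f_2$. By Eq.~(\ref{aaa}) this gives the stated equation for $\phi$, together with
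\begin{align*}
P'&=-\sin\phi\sin\theta\,(1+\delta c_1P)+O(\delta^2),\\
\theta'&=P+\delta\,[c_2P^2+(c_3+c_4\cos\theta)\sin\phi]+O(\delta^2)
\end{align*}
for some real constants $c_i$. Continue the averaging to high order and set $v=\theta'$. This gives (\ref{nf}) with $c_0=c_1+2c_2+c_4$.\qed
\end{pf}

For $\delta=0$, Eq.~(\ref{nf}) is a pendulum with energy $H=v^2/2-\sin\phi\cos\theta$. We define the action $J(v,\theta,\phi)$ as $1/(4\pi)$ times the area of the part of the $(\theta,v)$-cylinder where the energy is at most $H$. The action is continuous, and its value on the separatrix is
\[
S(\phi)=\frac4\pi\sqrt{|\sin\phi|}.
\]
The pendulum librates if $J<S$ and rotates if $J>S$. Its frequency is denoted by $\nu(J,\phi)$.

The terms of (\ref{nf}) that contain $c_0$ and $\lambda$ are odd in $\theta$, whereas $J$ is even. They do not contribute to the means of $J'$ and $\phi'$ over a pendulum orbit. The mean of $\partial J/\partial\phi$ also vanishes, as for any Hamiltonian with a parameter. On compact sets where $J\ne0$ and $J\ne S$, averaging then gives
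\begin{equation}
J={\rm const}+O(\delta),\qquad \phi={\rm const}+\delta\sigma\tau+O(\delta)
\label{adiabatic}
\end{equation}
for times $O(1/\delta)$.

Near the separatrix we use another form of the equations. A shift of $\phi$ and $\theta$ by $\pi$ preserves the form of (\ref{nf}), so every half-turn in azimuth can be represented by $0<\phi<\pi$. On a compact part of this interval, put $s=\phi-\delta\lambda v\cot\phi$. Then
\begin{equation}
\theta'=v,\qquad v'=-b\sin\theta\,(1+\delta\kappa v)+O(\delta^2),\qquad
s'=\delta\sigma+O(\delta^2),
\label{snf}
\end{equation}
where $b=\sin s$ and $\kappa=c_0+\lambda\cot^2s$.

\section{Analytical results}\label{sec:results}

We define the mixing region $CMR_n$ as the set of tracers that lie on the resonant torus at some time. Its volume does not depend on $t$. Following \cite{C10}, we measure its width by the excursion of the streamfunction:
\[
\Delta\psi_n=\sup_{CMR_n}\Big(\sup_t\psi-\inf_t\psi\Big).
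\]
We shall show that, in the variables (\ref{scaled}), $CMR_n$ tends to the zone
\[
Z=\{J(P,\theta,\phi)\le4/\pi\}.
\]
This zone contains the resonant torus $P=0$. Its section by the plane $y=0$ is the band $|P|\le4/\pi$. Its section at $\phi=\pi/2$ is $|P|\le2|\cos(\theta/2)|$.

\subsection{Controlling the location of the mixing region}

\begin{thm}\label{thm:tori}
Let $\eta>0$. There is $J_0\in(4/\pi,4/\pi+\eta)$ such that, for every sufficiently small $\eps$, the flow (\ref{flow}) has two time-periodic material tori on which $J=J_0+O(\delta)$. They lie on opposite sides of the resonant torus and enclose $Z$. In particular, every tracer of $CMR_n$ satisfies $J<4/\pi+\eta$ for all time.
\end{thm}

The three frequencies of these tori have different orders of magnitude. We therefore need a KAM statement whose smallness condition is polynomial in all the data. We include a proof, without optimizing the exponents.

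\begin{lem}\label{lem:kam}
There is an absolute constant $\mu_0>0$ with the following property. Let $0<\mu<\mu_0$, and let
\[
I'=Y_1(I,\vartheta),\qquad \vartheta'=\Lambda(I)+Y_2(I,\vartheta),
\qquad \vartheta\in\mathbb T^3,
\]
be real analytic on $|I-I_0|\le\mu$, $|{\rm Im}\,\vartheta|\le\mu$, with $I_0$ real. Suppose that $Y_1$ is odd and $Y_2$ is even in $\vartheta$, and that
\[
|\Lambda|\le\mu^{-1},\qquad
|\det(\Lambda,\Lambda_I,\Lambda_{II})(I_0)|\ge\mu,\qquad
|Y|\le\mu^{2100}.
\]
Then the system has an invariant Lipschitz graph $I=I_*(\vartheta)$ in $|I-I_0|\le\mu$.
\end{lem}

\begin{pf}
We show that a change of variables reproduces the hypotheses with $\mu$ replaced by $\mu_1=\mu^{70}$.

\emph{Choice of a new center.} Cauchy's estimates give $|\partial_I^j\Lambda|\le C\mu^{-1-j}$ on $|I-I_0|\le\mu/2$. By Cramer's rule,
\[
\max_{j\le2}|k\cdot\partial_I^j\Lambda(I_0)|\ge c\mu^6|k|
\qquad(k\in\mathbb Z^3).
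\]
Consider the real interval $|I-I_0|\le\mu^{24}$. There the quadratic Taylor polynomial of $k\cdot\Lambda$ has maximum modulus at least $c\mu^{54}|k|$, and the remainder is at most $C\mu^{68}|k|$. The modulus of a quadratic polynomial is below $\mu^{13}$ times its maximum on a fraction at most $C\mu^{13/2}$ of an interval. There are $O(\mu^{-6})$ vectors with $0<|k|\le\mu^{-2}$. Hence some point $I_1$ of the interval satisfies $|k\cdot\Lambda(I_1)|\ge c\mu^{67}|k|$ for all of them.

It follows that $|k\cdot\Lambda|\ge2\mu_1$ for these $k$ on the complex disc $|I-I_1|\le2\mu_1$. The determinant has derivative $O(\mu^{-7})$, so its modulus at $I_1$ is at least $\mu/2$.

\emph{Averaging.} On this disc, suppose that $|Y|\le\beta$, where $\beta\le\mu_1^{30}$ is a fixed power of $\mu$. Let $\tilde Y$ be the sum of the harmonics with $0<|k|\le\mu^{-2}$. Solve
\[
\Lambda\cdot\partial_\vartheta u_1=\tilde Y_1,\qquad
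\Lambda\cdot\partial_\vartheta u_2=\tilde Y_2+\Lambda_Iu_1
\]
with zero means. Then $|u_1|\le\beta\mu_1^{-2}$ and $|u_2|\le\beta\mu_1^{-3}$. Since $u_1$ is even and $u_2$ is odd, the change $(I,\vartheta)\mapsto(I+u_1,\vartheta+u_2)$ preserves the parities.

The mean of $Y_1$ is zero, and we add the mean of $Y_2$ to $\Lambda$. The new remainder consists of quadratic terms and of the discarded harmonics. Reduce the radius of the disc by $\mu_1/20$ and the width in $\vartheta$ by $\mu/40$. Cauchy's estimates then bound the remainder by
\[
\mu_1^{-10}\beta^2+\beta\exp(-c/\mu)\le\beta^{3/2}.
\]
Starting from $\beta=\mu_1^{30}$, eleven such steps give $|Y|\le\mu_1^{2100}$. In total $\Lambda$ changes by at most $2\mu_1^{30}$, so the divisors and the determinant remain at least $\mu_1$ in modulus. The hypotheses now hold for $(I_1,\mu_1)$.

\emph{Iteration.} Repeat with $\mu_{j+1}=\mu_j^{70}$. The $j$th change of variables is within $\mu_j^{20}$ of the identity in $C^1$. The images of the tori $I=I_j$ in the original variables are thus uniformly Lipschitz graphs, and they converge uniformly. A trajectory starting on the $j$th graph stays within $O(\mu_j)$ of it for $|\tau|\le1$. The limit graph is therefore invariant.\qed
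\end{pf}

\noindent\textbf{Proof of Theorem~\ref{thm:tori}.}
We treat $v>0$. For $v<0$ one replaces $\nu$ by $-\nu$. When $J>4/\pi$ the pendulum rotates for every $\phi$. Let $w$ be its angle variable, with $w=0$ at $\theta=0$. The mean of $v$ over $w$ is $\nu$.

Averaging (\ref{nf}) over $w$ to order $N$ gives new variables, $O(\delta)$-close to $(J,\phi,w)$, in which
\begin{equation}
\hat J'=\delta^2G,\qquad
\hat\phi'=\delta\sigma\,[1+\delta F+O(\delta^2)],\qquad
\hat w'=\nu+O(\delta).
\label{second}
\end{equation}
Apart from a remainder $O(\delta^N)$, the right-hand sides depend only on $\hat J$, $\hat\phi$ and $\delta$. Here $G$ is bounded and $F=F(\hat J,\hat\phi)$.

We find $F$ from Eq.~(\ref{identity}). For the original variables we have
\[
R=\sqrt{2\psi_n}\,[1+\delta\lambda v+O(\delta^2)],\qquad
\phi=\hat\phi+\delta u+O(\delta^2),
\]
where $u$ is independent of $t$ and has zero mean over $\hat w$. Average (\ref{identity}) over $t$ and $\hat w$ at fixed $(\hat J,\hat\phi)$. The derivatives with respect to $t$ and $\hat w$ drop out. After division by $\delta\sigma\sqrt{2\psi_n}$, this leaves
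\[
(1+\delta F)\,\partial_{\hat\phi}\big[(1+\delta\lambda\nu)\cos\hat\phi\big]
=-(1+\delta\lambda\nu)\sin\hat\phi+O(\delta^2).
\]
The terms of order $\delta$ give
\begin{equation}
F=\lambda\cot\hat\phi\;\partial_{\hat\phi}\nu .
\label{F}
\end{equation}
This function is analytic, because $\nu$ is even in $\sin\phi$.

Omit the remainder $O(\delta^N)$ for the moment. By reversibility, $d\hat J/d\hat\phi$ is odd in $\hat\phi-\pi/2$. It is also periodic and $O(\delta)$. Each solution is thus even about $\pi/2$, takes equal values at $\pi/2\pm\pi$, and is periodic. Label these closed orbits by the value $I$ of $\hat J$ at $\hat\phi=\pi/2$, and let $\gamma$ be the uniform angle measured from that point.

Subtracting from $\hat w$ the integral of the oscillating part of $\hat w'$ gives a uniform angle $\hat w-B(I,\gamma,\delta)/\delta$. Here $B$ is analytic, bounded, and odd in $\gamma$. The frequencies of this angle and of $\gamma$ are
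\[
f(I)+O(\delta)\quad\text{and}\quad
\delta\sigma\,[1+\delta\lambda g(I)+O(\delta^2)],
\]
where
\[
f(I)=\frac1{2\pi}\int_0^{2\pi}\nu(I,\phi)\,d\phi,\qquad
g(I)=\frac1{2\pi}\int_0^{2\pi}\cot\phi\;\partial_\phi\nu(I,\phi)\,d\phi .
\]

Both $f$ and $g$ are analytic for $I>4/\pi$. For large $J$, expansion of the action integral gives the convergent series $\nu=J-\sin^2\phi/(2J^3)+O(J^{-7})$. Hence
\[
f_Ig_{II}-f_{II}g_I=-6I^{-5}+O(I^{-9}).
\]
This function has only isolated zeros, and we choose $J_0\in(4/\pi,4/\pi+\eta)$ where it does not vanish.

Now restore the remainder, and use the three $2\pi$-periodic angles
\[
\vartheta=\big((\hat w-B/\delta+\om t)/n,\ \gamma,\ \om t\big).
\]
They change sign under (\ref{rev}). Their frequency vector is $O(1/\delta)$, and the determinant in Lemma~\ref{lem:kam} has modulus at least $c\delta$ at $I=J_0$. Take $\mu=\delta^2$. On the complex domain of width $\mu$ we have ${\rm Im}(B/\delta)=O(\delta)$, so the remainder is analytic there and is $O(\delta^{N-1})$. For $N$ large enough, the lemma applies.

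The section of the invariant graph at each time $t$ is a material torus. Tracers cannot cross it, and the tori obtained for the two signs of $v$ enclose $Z$.\qed

\subsection{Controlling the size of the mixing region}

\begin{thm}\label{thm:size}
As $\eps\to0$, with $W_n$ given by Eq.~(\ref{W}),
\begin{align}
\Delta\psi_n&=(W_n+o(1))\sqrt{\eps\cos\alpha},\label{width}\\
{\rm Vol}(CMR_n)&=\frac{8\pi n}{\om}\,(W_n+o(1))\sqrt{\eps\cos\alpha}.\label{volume}
\end{align}
At each time, the symmetric difference of $CMR_n$ and $Z$ has volume $o(\sqrt\eps)$. The lower bound in (\ref{width}) holds uniformly for $0\le\alpha\le\alpha_0$, for any $\alpha_0<\pi/2$.
\end{thm}

\begin{pf}
If $|P|>2$, the pendulum rotates and its largest speed is at least $|P|$. Hence
\[
J\ge\frac1{2\pi}\int_0^{2\pi}\sqrt{P^2-2(1-\cos u)}\;du .
\]
The right-hand side increases strictly with $|P|$ and equals $4/\pi$ at $|P|=2$. Theorem~\ref{thm:tori} then gives $|P|\le2+o(1)$ on $CMR_n$. This is the upper bound in (\ref{width}).

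On bounded intervals of $\tau$, solutions of (\ref{nf}) converge to those of the pendulum with fixed $\phi$. The velocity changes sign during a libration. Every compact subset of $\{0<J<S\}$ therefore lies in $CMR_n$ for small $\eps$. At $\phi=\pi/2$ there are librations whose range of $P$ is arbitrarily close to $[-2,2]$, which proves the lower bound. This argument uses only Lemma~\ref{lem:nf}, whose estimates are uniform for $0\le\alpha\le\alpha_0$.

For the volume, let $\mathcal B$ be the set of tracers between the two tori that are not in $CMR_n$. We measure volumes in units of $\delta$ and fix a small $d>0$. In the slab $|\phi-\pi/2|\le2d$ we have $S\ge4/\pi-Cd^2$. By the previous paragraph, the part of $\mathcal B$ in this slab has volume at most $Cd(d^2+\eta)+o(1)$ at every time.

By Eq.~(\ref{snf}), any slab $|\phi-\phi_0|\le d$ with $2d\le\phi_0\le\pi-2d$ is carried into the former one in the time $(\pi/2-\phi_0)/(\delta\sigma)$. Volume is preserved, so the same bound holds in each such slab. We sum over $O(1/d)$ slabs in both half-turns and add the volume $O(d)$ near $\phi=0$ and $\pi$. The volume of $\mathcal B$ is then at most $C(d+\eta)+o(1)$. Since $d$ and $\eta$ are arbitrary, the assertion about the symmetric difference follows.

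Finally, each section $\phi={\rm const}$ of $Z$ has area $16$ in the $(\theta,P)$-cylinder. The volume element $d\psi\,d\chi\,d\phi/\Om$ gives (\ref{volume}).\qed
\end{pf}

\subsection{Chaotic motion within the mixing region}

We now show that chaotic trajectories extend throughout $Z$. The angles $\phi$ and $\theta$ are followed continuously along trajectories.

\begin{thm}\label{thm:chaos}
Let $\eta>0$. For every sufficiently small $\eps$, the flow between the tori of Theorem~\ref{thm:tori} has the following properties.
\begin{itemize}
\item[(i)] For any sequence $P_1,P_2,\dots$ in $[-4/\pi,4/\pi]$, there is a tracer with $\phi\to\infty$ such that $|P-P_j|\le\eta$ whenever $t\ge0$ and $\phi=j\pi$.
\item[(ii)] For any sequence of points $(P,\theta,\phi)$ of $Z$, there is a tracer that passes within $\eta$ of each of them in order. The visits occur at multiples of the forcing period, separated by times $t=O(1/\eps)$.
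\item[(iii)] The topological entropy per unit time $t$ is at least
\[
(1-o(1))\,\frac{\eps\sin\alpha}{4\pi}\,\ln\frac1\eps .
\]
\end{itemize}
\end{thm}

The mechanism is that a tracer can wait near the saddle of the pendulum until a chosen azimuth $T$, and then leave with action $S(T)$.

All trajectories considered below have bounded $v$, by Theorem~\ref{thm:tori}. With the notation of Eq.~(\ref{snf}), set
\[
h=\frac{v^2/2-\delta\kappa v^3/3}{\sqrt b}-\sqrt b\,(1+\cos\theta),\qquad
D=\frac{v^2}{2\sqrt b}+\sqrt b\,(1+\cos\theta).
\]
Thus $h$ is an energy measured from the separatrix, and $D$ is comparable to the squared distance to the saddle. We have $|h|\le2D$, and differentiation gives
\begin{equation}
h'=-\tfrac12\delta\sigma D\cot s+O(\delta^2\sqrt D).
\label{hdot}
\end{equation}
A \emph{strip} is a set $|\xi|\le1$, where $\xi=\theta-(2l+1)\pi$ and $l\in\mathbb Z$. In a strip,
\begin{equation}
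(\xi v)'\ge cD-C\delta^4,\qquad D\ge c(|\xi v|+|h|),
\label{strip}
\end{equation}
and $\xi\xi''>0$ on its two sides.

We call \emph{outward} the direction of time in which $|s-\pi/2|$ increases, and \emph{inward} the opposite one. On compact sets of $s$ that avoid $0$, $\pi/2$ and $\pi$, there is a constant $L$ for which the following hold.
\begin{itemize}
\item[(A)] If $D\ge L\delta^2/2$, and in particular if $|h|\ge L\delta^2$, then $h$ increases outward at a rate at least $c\delta D$.
\item[(B)] While $h>0$, $v$ cannot vanish. While $h<0$, the trajectory cannot cross the middle of a strip.
\item[(C)] While $|h|\ge h_0\ge L\delta^2$, a stay in a strip lasts $O(1+|\ln h_0|)$.
\end{itemize}
Property (A) follows from (\ref{hdot}), and (B) from the definition of $h$. For (C), Eq.~(\ref{strip}) gives $(\xi v)'\ge c(|\xi v|+h_0)$, while $\xi v$ is bounded.

\begin{lem}\label{lem:leave}
Start from such a value of $s$, with $|h|$ small. If $h\ge L\delta^2$, the trajectory followed outward rotates. If $h\le-L\delta^2$, the trajectory followed inward librates. In both cases $J$ is constant up to $o(1)$ until the next approach to the separatrix.
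\end{lem}

\begin{pf}
By (A), $|h|$ increases. Fix a small $d>0$. As long as $|h|\le d$, we have $|v|\ge c$ outside the strips. Each passage between strips then takes a bounded time and raises $|h|$ by at least $c\delta$. By (C), $|h|$ reaches $d$ before $s$ has changed by
\[
C\delta\Big(\ln\frac1\delta+\sum_{1\le j\le d/(c\delta)}\ln\frac1{jc\delta}\Big)
\le Cd\ln\frac1d+o(1).
\]
Up to $o(1)$, $J$ is a continuous function of $(s,h)$, so its change during this stage is small with $d$. From then on (\ref{adiabatic}) applies. It takes the trajectory away from the separatrix, because $S$ decreases outward. Let $\delta\to0$ and then $d\to0$.\qed
\end{pf}

A \emph{gate at} $s_1\ne\pi/2$ is a continuous arc of trajectories that all lie in the same strip when $s=s_1$, and whose two end trajectories leave it by opposite sides before $s=s_1+\sqrt\delta$. The segment $v=0$, $|\xi|\le1$, $s=s_1$ at $t=0$ defines a gate.

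\begin{lem}\label{lem:gate}
Fix $s_1$ and an interval $[T_1,T_2]\subset(s_1,\pi)$, with $T_1<T_2$, that does not contain $\pi/2$.
\begin{itemize}
\item[(a)] Let $T_1>\pi/2$, and fix a sign and $s_2\in(\pi-T_1,\pi/2)$. For small $\delta$, every gate at $s_1$ contains at least $c/\delta$ gates at $s_2$ in the next half-turn, in distinct strips. Each of their trajectories rotates with the given sign and with action $S(T)+o(1)$ from $\phi=T$ to $\phi=2\pi-T$, for some $T\in[T_1,T_2]$.
\item[(b)] Let $T_2<\pi/2$, and fix $s_2\in(\pi-T_1,\pi)$. For small $\delta$, every gate at $s_1$ contains a gate at $s_2$ in the same half-turn. Each of its trajectories librates with action $S(T)+o(1)$ from $\phi=T$ to $\phi=\pi-T$, for some $T\in[T_1,T_2]$.
\end{itemize}
\end{lem}

\begin{pf}
\emph{Exit from the strip.} Let $T$ be the value of $s$ at the first exit, cut off at a value between $T_2$ and $\pi$. Since $\xi\xi''>0$ on the sides, a trajectory cannot touch a side from within without leaving. Hence $T$ is continuous along the gate, and the side of exit is locally constant below the cutoff. The ends leave by opposite sides, so $T$ reaches the cutoff somewhere. Moving in from either end, we find a subarc that leaves by the same side as that end and on which $T\in[T_1,T_2]$, with the values $T_1$ and $T_2$ at its endpoints.

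These trajectories stay in the strip for a time of order $1/\delta$. By (\ref{strip}), $(\xi v)'\ge c|\xi v|-C\delta^4$. As $\xi v$ is bounded, this forces $|\xi v|\le C\delta^4$ except within $O(\ln(1/\delta))$ of the two ends of the stay. Integrating (\ref{strip}) over a unit interval, we find an instant $O(\ln(1/\delta))$ before the exit at which $D\le C\delta^4$.

From this instant to the exit, $c\le\int D\,d\tau\le C$. The upper bound comes from (\ref{strip}), and the lower one from the motion near $|\xi|=1$. By (\ref{hdot}), $h$ at the exit is of exact order $\delta$ and has the sign of $T-\pi/2$. Lemma~\ref{lem:leave} now gives the stated rotation or libration. The side of exit determines the sign of the rotation.

\emph{Case (a).} The separatrix is next approached at $s=\pi-T$ in the following half-turn. At $s=\pi-T+d$, with $d>0$ small and fixed, we have $h<L\delta^2$. Otherwise Lemma~\ref{lem:leave}, applied backward, would give an action larger than $S(T)+o(1)$. By (A), $h\le L\delta^2$ from then until $s_2$. Moreover $h$ becomes negative, and stays so, before another passage between strips is completed. By (B), $\theta$ changes by $O(1)$ during this last stage.

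The intervals of length $O(d)$ around the two separatrix crossings contribute $O(d/\delta)$ to $\theta$. Letting $d\to0$ after $\delta\to0$, we find that the total change of $\theta$ is
\[
\pm\frac{2}{\delta\sigma}\Big(\int_T^\pi\nu(S(T),\phi)\,d\phi+o(1)\Big).
\]
The rotation frequency increases with the action, so the integral decreases strictly with $T$. At $s_2$, the two ends of the subarc are thus at least $c/\delta$ apart in $\theta$.

For each strip between them, choose a piece of the arc that lies in the strip and joins its sides. After a short fixed time, each end of this piece has either left the strip or, by (A), has $h\le-c\delta$. By (B) and (C), it leaves by its own side within a time $O(\ln(1/\delta))$. The piece is a gate.

\emph{Case (b).} The same backward argument gives $h\ge-L\delta^2$ from $s=\pi-T+d$ until $s_2$. Follow continuously the polar angle of $(\theta,v)\in\mathbb R^2$ about the center of the well in which the trajectories librate. None of them meets this center. In the last stage the angle changes by $O(1)$, because by (A) and (B) the sign of $v$ becomes fixed before another passage between strips is completed. Up to sign, the total change of the angle is
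\[
\frac1{\delta\sigma}\Big(\int_T^{\pi-T}\nu(S(T),\phi)\,d\phi+o(1)\Big).
\]
The libration frequency decreases with the action, so this integral also decreases strictly with $T$. At $s_2$ the arc therefore winds many times around the center. In particular it passes directly above and below the center, where $h\ge-L\delta^2$ forces $|v|\ge c$.

Fix a small $v_0>0$, and choose a piece of the arc in $|v|\le v_0$ that joins $v=-v_0$ to $v=v_0$. Since $h\ge-L\delta^2$, this piece lies in the part $|\xi|\le1/2$ of one strip. By (A), its ends have $h\ge c\delta$ after a short fixed time, during which $v$ does not change sign. By (B) and (C), they leave by opposite sides within a time $O(\ln(1/\delta))$. The piece is a gate.\qed
\end{pf}

\noindent\textbf{Proof of Theorem~\ref{thm:chaos}.}
We apply Lemma~\ref{lem:gate} repeatedly, starting from a segment at $t=0$. For a given $\eta$ only finitely many choices of $(s_1,T_1,T_2,s_2)$ are needed, so one threshold for $\delta$ serves for all steps. The successive gates are nested compact subarcs of the first one, and therefore have a common trajectory.

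(i) As $T$ runs over $(\pi/2,\pi)$, $S(T)$ runs over $(0,4/\pi)$. When $\sin\phi=0$ we have $J=|v|$. At the $j$th step, use (a) with a sign and an interval for which $|\pm S(T)-P_j|\le\eta/2$.

(ii) Choose a finite $\eta/2$-dense subset of $Z$ whose points satisfy $0<J<4/\pi$ and $J\ne S$. Each of these points belongs to a rotation as in (a) or to a libration as in (b). During one pendulum period, $J$ and $\phi$ change by $O(\delta)$, and the multiples of the forcing period are spaced by $O(\delta)$ in $\tau$. With a short enough interval $[T_1,T_2]$, the trajectories of the lemma thus pass within $\eta/2$ of the given point at one of these times. One or two preliminary steps (a), with $T_1$ close to $\pi$, provide a gate at a small enough $s_1$ in a half-turn of the required parity. Each half-turn takes the time
\begin{equation}
\Delta t=\frac{\pi+o(1)}{\delta^2\sigma}=\frac{2\pi+o(1)}{\eps\sin\alpha}.
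\label{halfturn}
\end{equation}

(iii) Use (a) with $s_1=s_2=\pi/3$ and $[T_1,T_2]=[3\pi/4,5\pi/6]$. After $j$ steps we obtain at least $(c/\delta)^j$ trajectories with different sequences of strips. Suppose that two of them stay within $d\delta$ of each other in the variables of Lemma~\ref{lem:nf}. By (\ref{snf}), they reach each gate at times $\tau$ that differ by $O(d)$. For a small fixed $d$, they then use the same strips. The trajectories are therefore separated by a distance independent of $j$. The entropy is at least $\ln(c/\delta)/\Delta t$, and $\ln(c/\delta)=(\frac12+o(1))\ln(1/\eps)$.\qed

\section{Design of the rotation}\label{sec:design}

The two components of the rotation play separate roles. The transverse component $\eps\cos\alpha$ sets the size of the mixing region. The axial component $\eps\sin\alpha$ sets the time (\ref{halfturn}) in which tracers are carried around it. Suppose that a small fraction $V$ of the droplet is to be stirred around the torus $\psi=\psi_*$. By Eq.~(\ref{volume}), one should take, at leading order,
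\[
\om=\Om(\psi_*),\qquad \eps\cos\alpha=\Big(\frac{V\om}{6W_1}\Big)^2 .
\]

By Eq.~(\ref{W}), $W_1$ tends to zero at both ends of the range $0<\om<\sqrt2$. It thus has an interior maximum, in agreement with the optimal frequency observed in \cite{C08,C10}. Tabulated values of $K$ and $E$ at $m=0.6$, $0.7$ and $0.8$ give $W_1\approx0.39$, $0.40$ and $0.38$, at $\om\approx1.36$, $1.33$ and $1.27$. For the last frequency and $\alpha=\pi/4$, the leading term of (\ref{width}) reaches the full range $1/8$ of $\psi$ at $\eps\approx0.15$. This extrapolation goes beyond the theorems, but it is close to the value $0.175$ reported for complete mixing in \cite{C08}.

The factor $\sqrt{\cos\alpha}$ accounts for the decrease near $\alpha=\pi/2$ found in \cite{C10}. The decrease found there near $\alpha=0$ is not a property of $\Delta\psi_n$ at small amplitude, since the lower bound of Theorem~\ref{thm:size} is uniform down to $\alpha=0$. What degenerates in this limit is the azimuthal transport. The time (\ref{halfturn}) diverges, and at $\alpha=0$ Eq.~(\ref{identity}) shows that $x\sqrt{1-r^2}$ is exactly conserved. A single tracer followed for a finite time can then miss the widest part of the region. This is a possible explanation of the numerical trend, which we have not tested against the data.

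\section{Conclusions}

We have determined the resonant mixing regions of a translating and rotating droplet in the limit of weak rotation. For every order of resonance and every oblique axis, the region is sealed for all time by two material tori. Its shape tends to the explicit zone $Z$, and its width and volume are given by Eqs.~(\ref{W}), (\ref{width}) and (\ref{volume}). Inside it, tracers follow arbitrary itineraries at any fixed relative resolution, and the topological entropy is at least of order $\eps\ln(1/\eps)$.

The results are asymptotic at fixed $n$, and the proofs do not give a practical threshold for $\eps$. They do not cover the layer along the surface and the axis, where resonances of high order accumulate. Nor do they assert that almost every tracer in the region is chaotic, since small islands of stability can survive repeated separatrix crossings \cite{NST}.

\end{document}
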